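\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Crit}{\operatorname{Crit}}
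\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Weights and complexity for blocks of Ariki-Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16E05, 05E10}
\maketitle

\begin{abstract}
We compare the weight of a block of an Ariki-Koike algebra with its complexity, that is, the rate of growth of its minimal projective resolutions. Over any field and in any level $l\geq 2$, the complexity is at most the weight. For the Hecke algebras of type $B$ the two numbers are equal for every block, apart from one pair of parameters which we leave open. For $l<e$ distinct parameters they differ by at most the weight of a core block. For $e=2$ the complexity is instead the least rank in a Weyl group orbit. The lower bounds come from critical points of a Ruijsenaars Hamiltonian.
\end{abstract}

\section{Introduction}

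Fix a field $\F$, an element $\eta\in\F^*$ of finite order $e\geq 2$ and a multicharge ${\bf s}=(s_1,\ldots,s_l)\in\Z^l$. Let $R_n$ be the affine Hecke algebra of $GL_n$. It has generators $T_1,\ldots,T_{n-1}$, satisfying the braid relations, and commuting invertible generators $X_1,\ldots,X_n$, with
$$(T_i-\eta)(T_i+1)=0,\qquad T_iX_iT_i=\eta X_{i+1},\qquad T_iX_j=X_jT_i\quad (j\neq i,i+1).$$
The Ariki-Koike algebra $\cH_n$ is the quotient of $R_n$ by the relation $(X_1-\eta^{s_1})\cdots(X_1-\eta^{s_l})=0$.

Fayers \cite{Fa} attached to each block $B$ of $\cH_n$ a weight $w(B)$. Jacon and Lecouvey \cite{JL} showed that it counts the abacus moves leading from an $l$-partition of the block to its core. The weight is meant to indicate how complicated $B$ is. The standard homological measure of this is the \emph{complexity} $\cx B$: the least $c\geq 0$ such that, for every finite dimensional $B$-module, the $i$th term of a minimal projective resolution has dimension $O(i^{c-1})$.

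In level one the two measures agree in the classical cases. For blocks of symmetric groups this is a consequence of Quillen's dimension theorem (see \cite{AE,HN}). For Hecke algebras of type $A$ in characteristic zero it follows from \cite{BEM,Li,NX} together with the derived equivalences of \cite{CR}. These results on Hecke algebras also cover type $B$ when the algebra reduces to type $A$ by a Morita equivalence. The remaining case, which includes equal parameters at roots of unity of even order, is raised as a question by Nakano and Xiang \cite{NX}. It is the case $l=2$ of the present paper. The blocks of finite and tame representation type are classified in \cite{Ar2,ASW}.

To state our result we need two more invariants, defined in \S\ref{blocks}. The affine Weyl group permutes the blocks of all the $\cH_n$, and we let $r(B)$ be the least rank $n$ in the orbit of $B$. We let $B^\circ$ be the core block, in the sense of \cite{Fa2}, which lies under $B$. The numbers $w(B^\circ)$ and $r(B^\circ)$ are bounded in terms of $e$ and $l$, whereas $w(B)$ and $r(B)$ are unbounded.

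\begin{Th}\label{main}
Let $l\geq 2$ and let $B$ be a block of $\cH_n$, over a field of any characteristic.
\begin{enumerate}
\item We have $\cx B\leq \min(w(B),r(B))$.
\item Exclude the case where $e=l=2$ and $s_1\not\equiv s_2\pmod 2$. Then
$$\cx B=w(B)\ \text{ if }l=2,\qquad\qquad \cx B=r(B)\ \text{ if }e=2.$$
\item If $l<e$ and the $s_j$ are distinct modulo $e$, then
$$w(B)-w(B^\circ)\leq \cx B\leq w(B).$$
If $l>e$ and every residue modulo $e$ occurs in ${\bf s}$, then
$$r(B)-r(B^\circ)\leq \cx B\leq r(B).$$
\end{enumerate}
\end{Th}

Thus the weight is exactly the complexity in type $B$, and it is the complexity up to a bounded error for $l<e$ distinct parameters. For $l>e$ the weight overestimates the complexity by an unbounded amount. The theorem does not give the exact value for every block, and we list what remains open in \S\ref{open}.

For the upper bound we use the DG resolution of $\cH_n$ due to Maksimau and Vaz \cite{MV}, which comes from work of Naisse and Vaz \cite{NV}. We observe that it behaves like a Hecke algebra of type $B_n$, whatever the level. It therefore has a Coxeter complex, as in \cite{Ka,LS}, and this allows an induction on the weight.

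For the lower bound we realize $\cH_n$ as the endomorphism algebra of a matrix factorization over the double affine Hecke algebra. This is a noncommutative form of the Koszul duality between complete intersections and hypersurfaces \cite{AB,Is}. The potential is a Hamiltonian of the kind that occurs in \cite{BEF}, written in the coordinates of \cite{Ob}. Its critical points produce cohomology classes. We construct them by Darboux transformations, following ideas of Adler and Moser \cite{AM}, Wilson \cite{Wi}, and Mukhin and Varchenko \cite{MuV}.

Section 2 recalls the parametrization of blocks and makes two reductions. Section 3 proves the upper bound. Section 4 bounds the complexity from below by the dimension of a critical locus. Section 5 constructs critical points and completes the proof. Consequences and examples are collected in Section 6.

\section{Blocks, weights and complexity}

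All the Ariki-Koike algebras are split, so extending the field changes neither the blocks nor their complexity. We assume that $\F$ is algebraically closed.

\subsection{Blocks and weights}\label{blocks}

Let $\alpha_i$ and $\Lambda_i$ $(i\in\Z/e\Z)$ be the simple roots and fundamental weights of $\widehat{\mathfrak{sl}}_e$. Let $\delta=\sum_i\alpha_i$, and let $(\,,\,)$ be the usual invariant form. Put $\Lambda=\Lambda_{s_1}+\cdots+\Lambda_{s_l}$. For $\gamma=\sum_i v_i\alpha_i$ with all $v_i\geq 0$, we write
$$|\gamma|=\sum_i v_i,\qquad k(\gamma)=\min_i v_i.$$
Recall that $(\gamma,\gamma)=\sum_i(v_i-v_{i-1})^2$, which is even and vanishes only if $\gamma\in\Z\delta$.

A finite dimensional $R_n$-module has \emph{content} $\alpha_{i_1}+\cdots+\alpha_{i_n}$ if the symmetric Laurent polynomials in the $X_j$ act on it with generalized character $(\eta^{i_1},\ldots,\eta^{i_n})$. The content of a Specht module $S^{\ulambda}$ records the residues of the nodes of $\ulambda$. We use two known results.
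\begin{itemize}
\item By \cite{Ar,LM}, the blocks of the algebras $\cH_n$ $(n\geq 0)$ are indexed by the weights $\nu=\Lambda-\beta$ of the irreducible module $V(\Lambda)$. The block $B(\nu)$ has rank $|\beta|$, and its modules are those of content $\beta$.
\item By \cite{CR}, the blocks in one Weyl group orbit are derived equivalent. The functors $E_i$ and $F_i$ of $i$-restriction and $i$-induction are exact and preserve projectives. If $(\nu,\alpha_i)>0$, then every $B(\nu)$-module $M$ is a direct summand of $E_iF_iM$.
\end{itemize}
Fayers' weight of $B(\nu)$ is
$$w(\nu)=(\Lambda,\beta)-\tfrac12(\beta,\beta)=\tfrac12\big((\Lambda,\Lambda)-(\nu,\nu)\big),$$
and it is constant on orbits.

\begin{Def}
Let $B=B(\nu)$, and let $\mu=\Lambda-\beta$ be the dominant weight in the orbit of $\nu$. We set
$$r(B)=r(\nu)=|\beta|,\qquad k(B)=k(\beta),\qquad B^\circ=B(\nu+k(B)\delta).$$
\end{Def}

Every dominant weight $\leq\Lambda$ is a weight of $V(\Lambda)$ \cite[\S 12.5]{Kac}. Hence $k(B)$ is the largest $k$ such that $\nu+k\delta$ is a weight, and $B^\circ$ is a core block in the sense of \cite{Fa2}. We have
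\begin{equation}\label{core}
w(B)=w(B^\circ)+l\,k(B),\qquad r(B)=r(B^\circ)+e\,k(B).
\end{equation}
For a given $\Lambda$ there are only finitely many orbits of core blocks \cite[\S 12.6]{Kac}.

\subsection{Complexity}

Let $A$ be a finite dimensional algebra, an affine Hecke algebra, or a tensor product of such algebras. For a finite dimensional $A$-module $M$, let $\cx_A M$ be the least $c\geq 0$ such that $\dim\Ext^i_A(M,N)=O(i^{c-1})$ for every finite dimensional $N$.

In a short exact sequence, the complexity of one term is at most the maximum of the other two. By the K\"unneth formula, $\cx(M\boxtimes M')\leq\cx M+\cx M'$. For a block, $\cx B$ is the maximum of the $\cx_BM$. It measures the growth of $\Ext$ between objects of the bounded derived category, so it is a derived invariant. In particular it is constant on Weyl group orbits.

\begin{Lem}\label{mono}
Let $\mu\leq\nu$ be weights of $V(\Lambda)$, with $\mu$ dominant. Then $\cx B(\nu)\leq\cx B(\mu)$.
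\end{Lem}
\begin{proof}
Suppose that $\gamma=\nu-\mu\neq 0$. Then $(\nu,\gamma)=(\mu,\gamma)+(\gamma,\gamma)>0$, so $(\nu,\alpha_i)>0$ for some $\alpha_i$ occurring in $\gamma$. For a $B(\nu)$-module $M$ we get $\cx M\leq\cx E_iF_iM\leq\cx F_iM$. Thus $\cx B(\nu)\leq\cx B(\nu-\alpha_i)$, and we conclude by induction on $|\gamma|$.
\end{proof}

\begin{Lem}\label{charzero}
The complexity of $B(\nu)$ over $\F$ is at least that of the corresponding block over $\C$.
\end{Lem}
\begin{proof}
In characteristic zero the block is defined over $\mathbb{Q}(\eta)$, and there is nothing to prove. Otherwise, lift $\eta$ to a root of unity of order $e$ in the ring of Witt vectors of $\F$. The block lifts to an order whose generic fibre is the block with the same content. Every module for the generic fibre contains a lattice $M$. A minimal projective resolution of $M$ reduces to a minimal resolution of the reduction of $M$, and it also gives a projective resolution of the original module.
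\end{proof}

\section{The upper bound}

\subsection{Coxeter complexes}

Let $H_d\subset R_d$ be the Hecke algebra of $\mathfrak{S}_d$. Let $K_n$ be the DG algebra generated by $R_n$ and an element $\theta$ of homological degree $1$, which commutes with the $X_j$ and with $T_2,\ldots,T_{n-1}$, and satisfies
$$\theta^2=0,\qquad T_1\theta T_1\theta+\theta T_1\theta T_1=(\eta-1)\theta T_1\theta,\qquad \partial\theta=\prod_{j=1}^l(X_1-\eta^{s_j}).$$
Maksimau and Vaz \cite{MV} prove that $K_n$ is a free left module of rank $2^nn!$ over $\F[X_1^{\pm1},\ldots,X_n^{\pm1}]$, and that the map $K_n\to\cH_n$ killing $\theta$ is a quasi-isomorphism.

We consider three algebras $A$. Each comes with a Coxeter system $(\mathfrak{W},S)$, generators $T_s$ $(s\in S)$ and a commutative subalgebra $P$.
\begin{enumerate}
\item[(a)] $A=H_d$ with $d\geq 2$, $\mathfrak{W}=\mathfrak{S}_d$ and $P=\F$.
\item[(b)] $A$ is the Hecke algebra of the affine Coxeter group $\mathfrak{W}$ of type $\widetilde{A}_{d-1}$, with $d\geq 2$, and $P=\F$.
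\item[(c)] $A=K_n$ with $n\geq 1$, $\mathfrak{W}$ is of type $B_n$ with generators corresponding to $\theta,T_1,\ldots,T_{n-1}$, and $P=\F[X_1^{\pm1},\ldots,X_n^{\pm1}]$.
\end{enumerate}
Write $|x|$ for the length of $x\in\mathfrak{W}$, and define $T_x$ by choosing a reduced expression. Let $A_{\leq j}$ be the right $P$-span of the words of length at most $j$ in the $T_s$. In all three cases $T_sP\subset PT_s+P$ and $PT_s\subset T_sP+P$. Moreover, modulo shorter words, $T_s^2$ vanishes and the braid relations hold up to sign. It follows that $A_{\leq j}=\sum_{|x|\leq j}T_xP$.

The $T_x$ form a basis of the right $P$-module $A$. In case (c) this follows by comparing ranks over the central subring $P^{\mathfrak{S}_n}$.

For $J\subset S$, let $A_J$ be the subalgebra generated by $P$ and the $T_s$ with $s\in J$. Let $\mathfrak{W}^J$ be the set of shortest representatives of $\mathfrak{W}/\mathfrak{W}_J$. By triangularity,
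\begin{equation}\label{free}
A_{\leq j}A_J=\bigoplus_{x\in\mathfrak{W}^J,\ |x|\leq j}T_xA_J.
\end{equation}
In case (c) the differential lowers the filtration, so $A\otimes_{A_J}-$ is also the derived tensor product.

Let $M$ be a finite dimensional $A$-module; in case (c) we take an $\cH_n$-module. Let $C(M)$ be the total complex of the cube $J\mapsto A\otimes_{A_J}M$, with the term $J$ shifted by $|S\setminus J|$. The term $J=S$ is $M$.

\begin{Lem}\label{coxeter}
In case (b), $C(M)$ is acyclic. In cases (a) and (c), its homology has dimension $\dim M$ and is concentrated in degree $d-1$ and $2n$ respectively.
\end{Lem}
\begin{proof}
Filter $C(M)$ using (\ref{free}). The associated graded complex is a direct sum over $x\in\mathfrak{W}$. The summand indexed by $x$ has one copy of $T_x\otimes M$ for each subset $J$ of $\{s\in S\mid |xs|>|x|\}$, and its maps are identities up to sign. It is acyclic unless this set is empty, that is, unless $x$ is the longest element. The longest element contributes one copy of $M$, at $J=\emptyset$. In case (c), its reduced expressions contain $\theta$ exactly $n$ times, so this copy lies in degree $n+n$.
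\end{proof}

\begin{Cor}\label{step}
Let $B$ be a block of $H_d$ in case (a), or of $\cH_n$ in case (c), and let $c\geq 0$. Suppose that $\dim\Ext^i_{A_J}(M,N)=O(i^{c-1})$ for all $J\neq S$ and all finite dimensional $B$-modules $M,N$. Then $\cx B\leq c+1$.
\end{Cor}
\begin{proof}
Let $N$ be the sum of the simple $B$-modules. Let $b_i$ be the maximum of $\dim\Ext^i(M,N)/\dim M$ over the simple modules $M$. Then $\dim\Ext^i(M',N)\leq b_i\dim M'$ for every module $M'$.

Lemma \ref{coxeter} gives a distinguished triangle $\Phi\to M\to M'[a]$. Here $a>0$ is fixed, $M'$ is a module of dimension $\dim M$, and $\Phi$ is a finite extension of shifts of the $A\otimes_{A_J}M$ with $J\neq S$. By adjunction, $b_i\leq b_{i-a}+O(i^{c-1})$, where the last term is eventually zero if $c=0$. Hence $b_i=O(i^c)$.
\end{proof}

\subsection{Affine Hecke algebras}

We need a rough estimate valid in every characteristic. Put $\varphi(j)=\max(2j-1,0)$. Note that $\varphi(j)+\varphi(j')\leq\varphi(j+j')$.

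\begin{Lem}\label{levelone}
A block of $H_d$ of weight $j$ has complexity at most $\varphi(j)$.
\end{Lem}
\begin{proof}
Blocks of weight $0$ are simple algebras. Let $j\geq 1$. By \cite{CR} we may assume that $d=ej$. A block of a proper parabolic subalgebra is a tensor product of blocks of weights $j_a<j$, with $\sum_a j_a\leq j$. By induction its complexity is at most $\sum_a\varphi(j_a)\leq 2j-2$. Now apply Corollary \ref{step}.
\end{proof}

\begin{Lem}\label{affine}
A finite dimensional $R_d$-module $M$ of content $\gamma$ has complexity at most $\varphi(k(\gamma))$.
\end{Lem}
\begin{proof}
The algebra $R_1$ has global dimension one, so let $d\geq 2$. We first show that $\cx_{R_d}M\leq\cx_{H_d}M$. We have $R_d=A\rtimes\Z$ with $A$ as in (b), and the generator of $\Z$ permutes the $T_s$ cyclically. Hence
$$\dim\Ext^i_{R_d}(M,N)\leq\dim\Ext^i_A(M,N)+\dim\Ext_A^{i-1}(M,N).$$
By Lemma \ref{coxeter}, the growth of $\Ext_A$ is bounded by that of the $\Ext_{A_J}$ with $J\neq S$. Each such $A_J$ is conjugate in $R_d$ to a parabolic subalgebra of $H_d$, and $H_d$ is free over its parabolic subalgebras. This proves the inequality.

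We may assume that $M$ is simple. It is then a module over an Ariki-Koike algebra whose parameters are powers of $\eta$. The decomposition matrix of this algebra is unitriangular \cite{DJM}. So it suffices to bound $\cx_{H_d}S^{\ulambda}$ for a Specht module of content $\gamma$, with $\ulambda=(\lambda^1,\lambda^2,\ldots)$.

By the standard basis of \cite{DJM}, the restriction of $S^{\ulambda}$ to $H_d$ is induced from $S^{\lambda^1}\boxtimes S^{\lambda^2}\boxtimes\cdots$. Let $j_a$ be the $e$-weight of $\lambda^a$. A rim $e$-hook has content $\delta$, so $\sum_a j_a\leq k(\gamma)$. The result follows from Lemma \ref{levelone}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(1)}

We argue by induction on $r(B)$. We may assume that $B=B(\mu)$ with $\mu$ dominant, so that its rank is $n=r(\mu)$. The case $n=0$ is trivial.

Let $n\geq 1$, and let $J\neq S$ in case (c). Then $A_J=K_m\otimes R_{d_1}\otimes R_{d_2}\otimes\cdots$ with $m<n$. This algebra is quasi-isomorphic to $\cH_m\otimes R_{d_1}\otimes R_{d_2}\otimes\cdots$.

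A composition factor of the restriction of a $B$-module has the form $M_0\boxtimes M_1\boxtimes M_2\boxtimes\cdots$. For $a\geq 1$ let $\gamma_a$ be the content of $M_a$, and put $\gamma=\sum_a\gamma_a\neq 0$. Then $M_0$ lies in $B(\mu+\gamma)$, and $\sum_a k(\gamma_a)\leq k(\gamma)$. By induction and Lemma \ref{affine}, this factor has complexity at most
$$\min\big(w(\mu+\gamma),r(\mu+\gamma)\big)+\varphi(k(\gamma)).$$
Since $\mu$ is dominant of level $l\geq 2$, we have $(\mu,\gamma)\geq 2k(\gamma)$. If $k(\gamma)=0$, then $(\gamma,\gamma)\geq 2$. Therefore
\begin{align*}
w(\mu)-w(\mu+\gamma)&=(\mu,\gamma)+\tfrac12(\gamma,\gamma)\geq 1+\varphi(k(\gamma)),\\
r(\mu)-r(\mu+\gamma)&\geq|\gamma|\geq\max(1,e\,k(\gamma))\geq 1+\varphi(k(\gamma)).
\end{align*}
So Corollary \ref{step} applies with $c=\min(w(\mu),r(\mu))-1$. \qed

\section{Matrix factorizations and a lower bound}

In this section and the next, $\F=\C$ and we write $t$ for $\eta$. We fix $n\geq 1$ and put $R=R_n$. We use right modules, which is harmless because $\cH_n$ has an anti-involution preserving each block. We set
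$$f(z)=z\prod_{j=1}^l(z-t^{s_j}),$$
so that $\cH_n=R/Rf(X_1)R$.

\subsection{The double affine Hecke algebra}

Choose $\tau$ with $\tau^2=t$, and divide the $T_i$ by $\tau$, so that $T_iX_iT_i=X_{i+1}$. The double affine Hecke algebra $\mathbb{H}_q$ is generated by $R$ and an invertible element $\omega$. The relations are
$$\omega X_{i+1}=X_i\omega,\qquad \omega X_1=qX_n\omega,\qquad \omega T_{i+1}=T_i\omega,$$
together with the condition that $\omega^n$ commutes with the $T_i$. Put $Y_i=T_i\cdots T_{n-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1}$. We recall some standard facts (see \cite{Ch,Mac} and \cite[\S\S 3.1, 3.4]{Ob}).
\begin{itemize}
\item The $Y_i$ commute, and $\mathbb{H}_q=\C[Y^{\pm1}]\otimes R=R\otimes\C[Y^{\pm1}]$.
\item The polynomial representation, composed with the Fourier transform, embeds $\mathbb{H}_q$ in an algebra of difference-reflection operators in variables $y_1,\ldots,y_n$. The element $Y_i$ acts by $y_i$, and $T_i$ acts by a Demazure-Lusztig operator. Let $\xi_i$ denote the shift operators. On symmetric functions, the $j$th elementary symmetric polynomial in the $X_i$ acts by the Macdonald operator
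$$\sum_{|I|=j}\ \prod_{i\in I,\ i'\notin I}\frac{\tau^{\pm1}y_i-\tau^{\mp1}y_{i'}}{y_i-y_{i'}}\ \prod_{i\in I}\xi_i,$$
where the sign depends on conventions.
\item For $q=1$, the symmetric Laurent polynomials in the $X_i$, and those in the $Y_i$, are central. Put $\Delta=\prod_iY_i\prod_{i\neq j}(Y_i-Y_j)(Y_i-tY_j)$. The embedding then becomes an isomorphism
$$\mathbb{H}_1[\Delta^{-1}]\simeq\C[y^{\pm1},\xi^{\pm1}][\Delta^{-1}]\rtimes\mathfrak{S}_n,$$
because inverting $\Delta$ makes the coefficients of the transpositions in the $T_i$ invertible.
\end{itemize}

Let $\cA\subset\mathbb{H}_1$ be the subalgebra generated by $R$ and $\omega$. We grade it by placing $R$ in degree $0$ and $\omega$ in degree $2$. Decomposing $R$ over its two parabolic subalgebras of type $\mathfrak{S}_{n-1}$ gives $R\omega R=\sum_iY_iR=\sum_iRY_i$. Hence
$$\cA=\C[Y]\otimes R=R\otimes\C[Y],\qquad \cA_{>0}=\sum_iY_i\cA=\sum_i\cA Y_i.$$
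The centre $Z$ of $\cA$ is a finitely generated graded algebra, and $\cA$ is a finite $Z$-module. Indeed $\cA$ is already finite over the central subring generated by the symmetric functions above.

The variety $\cM=\operatorname{Spec}Z[\Delta^{-1}]$ is the quotient of the open set $\{\Delta\neq0\}$ of the $(y,\xi)$-torus by the free action of $\mathfrak{S}_n$. In particular it is smooth. Consider the matrices
\begin{equation}\label{lax}
\mathbf{Y}=\operatorname{diag}(y_1,\ldots,y_n),\qquad \mathbf{X}=\Big(\frac{\xi_i}{ty_i-y_j}\Big)_{i,j}.
\end{equation}
We multiply each $\xi_i$ by a suitable unit depending only on $y$, compatibly with $\mathfrak{S}_n$. By Cauchy's determinant formula, this can be done so that the $j$th Macdonald operator, at $q=1$, is the sum of the principal $j\times j$ minors of $\mathbf{X}$. So $\prod_i(z-X_i)=\det(z-\mathbf{X})$ on $\cM$.

\begin{Def}
The \emph{potential} is the element of degree $2$ given by
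$$W=\sum_{i=1}^nY_ic_i\in\cA,\qquad c_i=T_{i-1}\cdots T_1f(X_1)T_1^{-1}\cdots T_{i-1}^{-1}.$$
\end{Def}

\begin{Lem}\label{potential}
The element $W$ is central, and $W=\pm\tr(f(\mathbf{X})\mathbf{Y})$ on $\cM$.
\end{Lem}
\begin{proof}
For $j\geq 1$ put $W_j=\sum_iT_i\cdots T_{n-1}\,\omega X_1^j\,T_1^{-1}\cdots T_{i-1}^{-1}$. If $f=\sum_{j\geq1}f_jz^j$, then $W=\sum_jf_jW_j$. The algebra $\mathbb{H}_1$ has an automorphism which fixes $R$ and sends $\omega$ to $\omega X_1^j$. It maps $\sum_iY_i$ to $W_j$, so $W_j$ is central.

In $\mathbb{H}_q$ we have $\big[\sum_iX_i^j,\sum_iY_i\big]=(q^{-j}-1)W_j$. Let both sides act on symmetric functions and let $q$ tend to $1$. The commutator becomes a Poisson bracket, and we get
$$W_j=\pm\frac1j\sum_iy_i\,\xi_i\frac{\partial}{\partial\xi_i}\tr\mathbf{X}^j=\pm\tr(\mathbf{X}^j\mathbf{Y}),$$
with a sign independent of $j$.
\end{proof}

\subsection{Matrix factorizations}

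A \emph{factorization} $E$ consists of the following data. For each $p\in\Z$ we have a finitely generated free graded $\cA$-module $E_p$ generated in degree $-p$, with $E_p=0$ for $p\ll0$. We also have an endomorphism $d$ of degree $1$ with $d^2=W$. Here a morphism $E\to E'$ of degree $i$ is an arbitrary matrix of $\cA$-linear maps $E_p\to E'_{p'}$ of degree $i$. Such a map is zero unless $p'\geq p-i$, so composing morphisms involves only finite sums.

The graded commutator with $d$ makes $\Hom(E,E')$ a complex. Reducing modulo $\cA_{>0}$ gives a bounded above complex $\overline{E}$ of free $R$-modules.

Let $N$ be a finitely generated graded $\cA$-module, concentrated in even degrees and killed by $W$. Let $(P_\bullet,d_0)$ be a graded free resolution of $N$ over $\cA$. Since $W$ is central, there are higher homotopies $d_j:P_i\to P_{i+2j-1}$ $(j\geq1)$ such that $d=\sum_{j\geq0}d_j$ satisfies $d^2=W$; see \cite{Sh} and \cite[Th. 7.1]{Ei}. Any homotopy for multiplication by $W$ may be taken as $d_1$. If the generators of all the $P_i$ lie in a bounded range of degrees, then the shifted modules $P_i[i]$ form a factorization $E(N)$. It comes with an augmentation $\varepsilon:E(N)\to N$.

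We apply this to $R=\cA/\cA_{>0}$ and its Koszul resolution $\bigwedge^\bullet\C^n\otimes\cA$. Here $d_0(e_i)=Y_i$, and we take $d_1(1)=\sum_ie_i\otimes c_i$. We call the resulting factorization $\E$. Its generators $\bigwedge^j\C^n$ lie in degree $j$. Put $\Gamma=\End(\E)$.

We will use the following observation several times.
\begin{quote}
$(*)$ Suppose that a complex is a product $\prod_{i\geq0}C_i$, with differential $d_0+d'$, where $d_0(C_i)\subset C_{i-1}$ and $d'(C_i)\subset\prod_{j\geq i}C_j$. If $d_0$ is exact, then the complex is acyclic.
\end{quote}
Indeed, the lowest component of a cycle is a $d_0$-boundary, so it can be removed, and one iterates.

\begin{Prop}\label{end}
The cohomology of $\Gamma$ is concentrated in degree $0$, and $H^0(\Gamma)\simeq\cH_n$.
\end{Prop}
\begin{proof}
By $(*)$, the augmentation gives a quasi-isomorphism $\Gamma\to\Hom_{\cA}(\E,R)$. The target is a complex in degrees $-n,\ldots,0$, whose $H^0$ is $R/\sum_iRc_i$. The elements $T_1^{-1}\cdots T_{i-1}^{-1}$ generate $R$ as a left module over the subalgebra generated by $T_2,\ldots,T_{n-1}$ and the $X_j^{\pm1}$. This subalgebra commutes with $f(X_1)$, so $\sum_iRc_i=Rf(X_1)R$.

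Left multiplication by an element of $R$ lifts to $\E$, uniquely up to homotopy. This gives an algebra map $R\to H^0(\Gamma)$, and it induces $\cH_n\simeq H^0(\Gamma)$.

Finally, $\Hom_{\cA}(\E,R)$ is a complex of length $n$ of finite free modules over the regular ring $\C[X^{\pm1}]^{\mathfrak{S}_n}$, which has dimension $n$. Its cohomology groups are $H^0(\Gamma)$-modules, so they have finite length. By the acyclicity lemma \cite[Lemme 1.8]{PS}, they vanish in negative degrees.
\end{proof}

We may therefore identify the derived categories of $\Gamma$ and $\cH_n$.

\begin{Prop}\label{faithful}
Let $E$ be a factorization such that $\overline{E}$ has finite dimensional total cohomology. Then the $\Gamma$-module $M=\Hom(\E,E)$ is quasi-isomorphic, as a complex, to $\overline{E}[n]$, and $H^i\End(E)\simeq\Ext^i_{\cH_n}(M,M)$ for all $i$.
\end{Prop}
\begin{proof}
Evaluating on $e_1\wedge\cdots\wedge e_n$ and reducing modulo $\cA_{>0}$ gives a surjective chain map $\Hom(\E,E)\to\overline{E}[n]$, which is natural in $E$. The part of the differential induced by $d_0$ on $\E$ is the Koszul differential for right multiplication by the $Y_i$. It is exact on the kernel, because $\cA$ is free over $\C[Y]$. By $(*)$, our map is a quasi-isomorphism.

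Next, a closed morphism of factorizations whose reduction is a quasi-isomorphism is a homotopy equivalence. Indeed, the reduction of its cone is contractible. Lift a contraction to an endomorphism $h$ of the cone. Then $dh+hd=1-u$, where $u$ is closed and has entries in $\cA_{>0}$. So $u$ is strictly triangular, $1-u$ is invertible, and $h(1-u)^{-1}$ contracts the cone.

By Proposition \ref{end}, $M$ has a semi-free resolution $Q\to M$ over $\Gamma$ whose generators are bounded above in degree and finite in number in each degree. Then $E'=Q\otimes_\Gamma\E$ is a factorization, with an evaluation morphism $E'\to E$. The first paragraph gives quasi-isomorphisms $Q\to Q\otimes_\Gamma\overline{\E}[n]=\overline{E'}[n]$ and $Q\to M\to\overline{E}[n]$, compatible with evaluation. So $E'\to E$ is a homotopy equivalence, and
$$\End(E)\simeq\Hom(E',E)=\Hom_\Gamma(Q,M).\qedhere$$
\end{proof}

\subsection{Critical points and complexity}

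For $\beta=\alpha_{i_1}+\cdots+\alpha_{i_n}$, let $\Crit_\beta\subset\cM$ be the closed set where $dW=0$ and $\mathbf{X}$ has eigenvalues $t^{i_1},\ldots,t^{i_n}$.

\begin{Th}\label{lower}
If $\Crit_\beta\neq\emptyset$, then $\cx B(\Lambda-\beta)\geq\dim\Crit_\beta$.
\end{Th}
\begin{proof}
Let $\fp\subset Z$ be the prime ideal of a component of $\Crit_\beta$ of maximal dimension $D$. It is homogeneous, because $\Crit_\beta$ is stable under the grading action. Euler's identity gives $W\in\fp$. The ring $Z_\fp$ is regular and $dW$ vanishes along the component, so
\begin{equation}\label{square}
W=\sum_{j=1}^ma_jb_j\qquad\text{with } a_j,b_j\in\fp Z_\fp.
\end{equation}

\emph{Step 1: a complex of $B(\Lambda-\beta)$-modules.} Put $N=\cA/\fp\cA$. The symmetric polynomials in the $X_i$ act on $N$ by the character $\beta$, so $N$ is finite over $\C[Y]$. The groups $\Tor_i^{\cA}(N,R)$ are the Koszul homology of the $Y_j$ on $N$. They are finite dimensional, and they vanish for $i>n$.

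In a graded free resolution $P_\bullet$ of $N$, the kernel $\Omega$ of the map out of $P_i$ therefore satisfies $\Omega\otimes_{\cA}R\subset P_i\otimes_{\cA}R$ for $i\geq n$. So we can choose $P_\bullet$ with generators in a bounded range of degrees, and with $P_0=\cA$. Let $E=E(N)$.

The cohomology of $\overline{E}$ has a filtration by subquotients of $\Tor^{\cA}_\bullet(N,R)$. So it is finite dimensional and has generalized central character $\beta$. By Proposition \ref{faithful}, $H^i\End(E)\simeq\Ext^i(M,M)$ for a bounded complex $M$ of finite dimensional $B(\Lambda-\beta)$-modules.

\emph{Step 2: if $z\in Z\setminus\fp$ is homogeneous, then $z\cdot\mathrm{id}_E$ is not null-homotopic.} Suppose that it is. Composing with $\varepsilon$ gives $z\varepsilon=gd$ for a homogeneous map $g:E\to N$. The degrees of the generators of $P_i[i]$ tend to $-\infty$, and $N$ lies in nonnegative degrees. So $g$ vanishes on all but finitely many $P_i$.

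Localize at $\fp$, keeping only the parity of the grading. The maps $d$, $\varepsilon$ and $g$ extend to $\widehat{E}=\prod_i(P_i)_\fp$, and $z\varepsilon=gd$ still holds.

Let $\mathcal{K}=\bigwedge^\bullet\C^m\otimes\cA_\fp$, with the odd endomorphism $d_{\mathcal K}=\sum_j(a_j\iota_j+b_j\,e_j\wedge)$, where $\iota_j$ is contraction. By (\ref{square}), $d_{\mathcal K}^2=W$ and all the entries of $d_{\mathcal K}$ kill $N_\fp$. Hence the projection $\pi:\mathcal{K}\to\cA_\fp\to N_\fp$ is closed. It is nonzero, because $\cA$ is a finite faithful $Z$-module.

By $(*)$, the map $\Hom(\mathcal{K},\widehat{E})\to\Hom(\mathcal{K},N_\fp)$ is a surjective quasi-isomorphism. So $\pi=\varepsilon\phi$ for a closed even morphism $\phi$. Then
$$z\pi=gd\phi=g\phi\,d_{\mathcal K}=0.$$
This is impossible, because $z$ is invertible in $Z_\fp$.

\emph{Step 3.} By Step 2, the kernel of $Z_i\to H^i\End(E)$ is contained in $\fp$. So $\dim\Ext^i(M,M)\geq\dim(Z/\fp)_i$ for all $i$. The graded algebra $Z/\fp$ has Krull dimension $D$, and the theorem follows.
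\end{proof}

\section{Construction of critical points}

\subsection{Darboux transformations}

Let $\sigma$ be the automorphism of $\C(y,\ell)$ given by $y\mapsto ty$ and $\ell\mapsto\ell+1$. The fixed field of $\sigma^e$ is $\C(y)$, and that of $\sigma$ is $\Bbbk=\C(y^e)$. The \emph{Casoratian}
$$\Cas(u_1,\ldots,u_m)=\det(\sigma^{i-1}u_j)_{1\leq i,j\leq m}$$
is nonzero if and only if the $u_j$ are linearly independent over $\Bbbk$.

All our functions will lie in $\C[y^{\pm1},\ell]$, on which $\sigma^e$ acts unipotently. If their $\Bbbk$-span is stable under $\sigma^e$, then their Casoratian lies in $\C[y^{\pm1}]$. We call a nonzero element of $\C[y^{\pm1}]$ \emph{regular} if its zeros in $\C^*$ are simple and no two of them have ratio $t$.

\begin{Prop}\label{darboux}
Let $f_0\in z\C[z]$, and put $L=yf_0(\sigma)$. Let $u_1,\ldots,u_m\in\C[y^{\pm1},\ell]$ have $\Bbbk$-span $U$. Let $J_j$ and $I_j$ be the highest and lowest degrees of $u_j$ in $y$. Assume the following.
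\begin{enumerate}
\item $U$ is stable under $\sigma^e$ and $L$, and $\Cas(u_1,\ldots,u_m)$ is regular and is not a monomial.
\item The highest terms of the $u_j$ are linearly independent over $\Bbbk$, and so are their lowest terms.
\item $f_0(z)\prod_j(tz-t^{J_j})/(z-t^{J_j})$ is a nonzero scalar multiple of $f(z)$.
\end{enumerate}
Then $U$ gives a point of $\Crit_\beta$, where $\beta=\sum_j\sum_{I_j\leq i<J_j}\alpha_i$. This point and the $J_j$ determine $U$.
\end{Prop}
\begin{proof}
We rescale $f$ so that it equals the polynomial in (3).

\emph{Step 1: a vector bundle.} Let $\mathcal{D}=\C(y)[\sigma]$ be the ring of difference operators. Let $D$ be the monic operator of order $m$ with kernel $U$. It lies in $\mathcal{D}$ because $U$ is stable under $\sigma^e$. An operator in $\mathcal{D}$ kills $U$ if and only if it lies in $\mathcal{D}D$.

Let $u$ be the class of $1$ in $\mathcal{D}/\mathcal{D}D$. A power of $\sigma^e-1$ kills $u$, so $\C[\sigma]u$ is finite dimensional. It generates a vector bundle $\cE$ of rank $m$ on $\mathbb{P}^1$, on which $\sigma$ acts.

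Since $L(U)\subset U$, right multiplication by $L$ is an endomorphism of $\mathcal{D}/\mathcal{D}D$. Dividing it by $y$ gives a $\C(y)$-linear map $\Phi$ with
$$\Phi\sigma=t\sigma\Phi,\qquad\Phi u=f_0(\sigma)u.$$
This map preserves $\C[\sigma]u$, so it is an endomorphism of $\cE$.

The fibres of $\cE$ at $\infty$ and $0$ are cyclic $\C[\sigma]$-modules. So $u,\ldots,\sigma^{m-1}u$ give a basis of each, and they span a subsheaf $\mathcal{O}^m$ with $\cE/\mathcal{O}^m$ supported on $\C^*$. The characteristic polynomial $\chi$ of $\sigma$ on the fibre at $\infty$ is the value of $D$ at $y=\infty$. It kills the highest terms of the $u_j$, so (2) gives $\chi(z)=\prod_j(z-t^{J_j})$. Likewise, the characteristic polynomial at $0$ is $\prod_j(z-t^{I_j})$.

Applying an operator to $u_1,\ldots,u_m$ and setting $\ell=0$ embeds $\cE|_{\C^*}$ in $\C[y^{\pm1}]^m$. Under this embedding, $u,\ldots,\sigma^{m-1}u$ have determinant $\Cas(y)$, and $\sigma u,\ldots,\sigma^mu$ have determinant $\Cas(ty)$. These are coprime by regularity, so the embedding is onto. Therefore the characteristic polynomial of $y$ on $H^0(\cE/\mathcal{O}^m)$ is $\Cas$, up to a monomial. By (2), its degree is $\sum_j(J_j-I_j)=|\beta|$.

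\emph{Step 2: the matrices.} Let $V\subset H^0(\cE)$ be the space of sections vanishing at $\infty$. Then $H^0(\cE)=V\oplus H^0(\mathcal{O}^m)$, so $V\simeq H^0(\cE/\mathcal{O}^m)$. For $v\in V$ write
\begin{equation}\label{defY}
yv=Yv+g_v(\sigma)u,\qquad Yv\in V,\quad\deg g_v<m.
\end{equation}
Let $X$ and $C$ be the restrictions of $\sigma$ and $\Phi$ to $V$. Put $p=\chi(\sigma)u\in V$, and let $p^*(v)$ be the coefficient of $z^{m-1}$ in $g_v(z)$. Applying $\sigma$ to (\ref{defY}) gives
\begin{equation}\label{rankone}
tYX-XY=pp^*
\end{equation}
and $tg_{Xv}=zg_v-p^*(v)\chi$. The second identity yields the expansion
\begin{equation}\label{expansion}
g_v(z)/\chi(z)=\sum_{b\geq0}t^b\,p^*(X^bv)\,z^{-b-1}.
\end{equation}

The characteristic polynomial of $Y$ is regular. In an eigenbasis of $Y$, equation (\ref{rankone}) reads $X_{ij}=p_ip^*_j/(ty_i-y_j)$. Since $X$ is invertible, all the $p_i$ and $p_j^*$ are nonzero. After rescaling the basis, $(X,Y)$ has the form (\ref{lax}), so it defines a point of $\cM$.

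The eigenvalues of $X$ are powers of $t$. Let $n_i$ be the multiplicity of $t^i$. The kernels of the surjections from $H^0(\cE)$ to the fibres at $\infty$ and $0$ are $V$ and $yV$, and $\sigma$ acts on $yV$ as $tX$. Hence
$$n_i-n_{i-1}=\#\{j\mid I_j\equiv i\}-\#\{j\mid J_j\equiv i\}.$$
Together with $\dim V=|\beta|$, this gives $\sum_in_i\alpha_i=\beta$.

Extend $v\mapsto g_v$ linearly over $\C(y)$. Then (\ref{defY}) shows that $\chi(\sigma)-g_{(y-Y)^{-1}p}(\sigma)$ kills $u$, so this operator is $D$. By (\ref{expansion}), it depends only on $\chi$ and on the point of $\cM$. So these determine $U$.

\emph{Step 3: the point is critical.} We have $CX=tXC$ and $Cp=\chi(t\sigma)f_0(\sigma)u=f(X)p$. Perform the Euclidean division $g_v(tz)f_0(z)=Q_v(z)\chi(z)+\rho_v(z)$. Applying $\Phi$ to (\ref{defY}) gives $g_{Cv}=\rho_v$ and $(YC-CY)v=Q_v(X)p$. By (3) and (\ref{expansion}),
$$Q_v(z)+\frac{g_{Cv}(z)}{\chi(z)}=f(z)\frac{g_v(tz)}{\chi(tz)}=t^{-1}f(z)\sum_{b\geq0}p^*(X^bv)z^{-b-1}.$$
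For a polynomial $g=\sum_j g_jz^j$, put $\partial g=\sum_jg_j\sum_{a+b=j-1}X^app^*X^b$. Comparing the coefficients of $z^{-1}$ and the polynomial parts, we obtain
\begin{equation}\label{crit}
t\,p^*C=p^*f(X),\qquad t(YC-CY)=\partial f.
\end{equation}

Write $f=zh$ and put $C'=X^{-1}C$. Then $C'X=tXC'$, $C'p=h(X)p$ and $p^*C'=p^*h(X)$. Since $\partial f=pp^*h(X)+X\,\partial h$, equations (\ref{rankone}) and (\ref{crit}) give
$$X\,\partial h=t(YC-CY)-pp^*C'=-X(tC'Y-YC').$$

On the solutions of (\ref{rankone}) we have $(t-1)\tr(f(X)Y)=p^*h(X)p$. Let $(\dot X,\dot Y,\dot p,\dot p^*)$ be a tangent vector to this space of solutions. The derivative of $p^*h(X)p$ along it is
\begin{align*}
\tr(\partial h\,\dot X)+\tr\big(C'(\dot pp^*+p\dot p^*)\big)
&=\tr(\partial h\,\dot X)+\tr\big(C'(t\dot YX+tY\dot X-\dot XY-X\dot Y)\big)\\
&=\tr\big((\partial h+tC'Y-YC')\dot X\big)+\tr\big((tXC'-C'X)\dot Y\big)=0.
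\end{align*}
By Lemma \ref{potential}, $dW=0$ at our point.
\end{proof}

Regularity will be checked with the next lemma. The Casoratian of the empty list is $1$.

\begin{Lem}\label{generic}
Let $u_1,\ldots,u_{m-1},b_1,\ldots,b_a\in\C[y^{\pm1},\ell]$, with $a\geq2$. Assume that $\sigma^e-1$ maps each of them into the $\Bbbk$-span of $u_1,\ldots,u_{m-1}$. Assume also that
$$\Cas(u_1,\ldots,u_{m-1})\quad\text{and}\quad\Cas(u_1,\ldots,u_{m-1},b_1,\ldots,b_a)$$
are regular. Let $\Pi$ be the $\C$-span of finitely many functions $y^{ej}b_i$, in which every index $i$ occurs. Then $\Cas(u_1,\ldots,u_{m-1},b)$ is regular for generic $b\in\Pi$.
\end{Lem}
\begin{proof}
Put $\kappa_i=\Cas(u_1,\ldots,u_{m-1},b_i)$, and suppose that all the $\kappa_i$ vanish at $y_0\in\C^*$. Evaluate at $(y,\ell)=(y_0,0)$ the matrix whose $m$ rows are the images of our list of functions under $1,\sigma,\ldots,\sigma^{m-1}$. Either its first $m-1$ columns are dependent, or its rank is less than $m$. In the first case, the first Casoratian in the statement vanishes at $y_0$ and $ty_0$. In the second case, the second one vanishes at $y_0$ and $t^{-1}y_0$. Both are excluded.

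So our linear system has no base point on $\C^*$, and its generic member has simple zeros by Bertini's theorem. Moreover $\kappa_1/\kappa_2\notin\Bbbk$, since $u_1,\ldots,u_{m-1},b_1,b_2$ are independent over $\Bbbk$. Hence vanishing at both $y_0$ and $ty_0$ imposes two independent conditions on $b$, for all but finitely many $y_0$. It always imposes at least one. So the generic member has no such pair of zeros.
\end{proof}

\subsection{Two families}

\begin{Prop}\label{familyone}
Assume that $s_1+1,s_2,\ldots,s_l$ represent exactly $a\geq2$ residues modulo $e$. Then $\dim\Crit_{k\delta}\geq ak$ for every $k\geq1$.
\end{Prop}
\begin{proof}
Put $J=s_1+1$ and $f_0=z(z-t^J)\prod_{j>1}(z-t^{s_j})$. Take $m=1$ and
$$u_1=y^J+\sum_ic_iy^i,$$
where $i$ runs over the $ak$ integers such that $J-ek\leq i<J$ and $f_0(t^i)=0$. Then $Lu_1=0$. Monomials whose exponents are distinct modulo $e$ have a nonzero monomial as Casoratian. So $u_1$ is regular for generic $c_i$, by Lemma \ref{generic}. Proposition \ref{darboux} gives a point of $\Crit_{k\delta}$. At this point the characteristic polynomial of $\mathbf{Y}$ is $y^{ek-J}u_1$, which determines the $c_i$.
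\end{proof}

\begin{Prop}\label{familytwo}
Let $m\geq1$ and $k\geq0$. Assume that one of the following holds.
\begin{enumerate}
\item[(A)] $\Lambda=\Lambda_a+\Lambda_{a'}$ with $a\leq a'$ and $a'-a+2m\leq e$, and $\beta_0=\sum_{j=0}^{m-1}\ \sum_{a-j\leq i<a'+m-j}\alpha_i$.
\item[(B)] $e=2$, $\Lambda=b\Lambda_a+b'\Lambda_{a+1}$ with $2m\leq b$, and $\beta_0=m\alpha_a$.
\end{enumerate}
Then $\dim\Crit_{\beta_0+k\delta}\geq m+2k$.
\end{Prop}
\begin{proof}
We choose $f_0$, a $\Bbbk$-linear operator $N$ and two functions $\psi,\psi'$ as follows.
$$\begin{array}{lllll}
\text{(A)}& f_0=z(z-t^a)(z-t^{a'+m}),& N=L,& \psi=y^{a'+1},& \psi'=y^{a-m+1};\\[2pt]
\text{(B)}& f_0=z(z-t^a)^{b-m}(z-t^{a+1})^{b'+m},& N=\sigma^2-1,& \psi=y^{a+1}\ell^{m-1},& \psi'=y^a\ell^{m-1}.
\end{array}$$
In both cases $N^m$ kills $\psi$ and $\psi'$, and the $2m$ functions $N^j\psi$, $N^j\psi'$ $(0\leq j<m)$ are independent over $\Bbbk$. In case (A) they are nonzero multiples of monomials whose exponents are distinct modulo $e$. On their span, $\sigma^e=1$ in case (A), and $L=0$ in case (B).

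Put $u=\psi+\sum_{i=0}^{m-2}c_iN^i\psi'$. Let $P$ and $Q$ be polynomials of degree at most $k$, and consider the $m$ functions
\begin{equation}\label{list}
N^{m-1}u,\ \ldots,\ Nu,\ \ Q(y^{-e})u+P(y^{-e})N^{m-1}\psi'.
\end{equation}
Their $\Bbbk$-span $U$ is stable under $N$, and therefore under $\sigma^e$ and $L$.

For generic parameters, condition (2) of Proposition \ref{darboux} holds. In case (A), the highest degrees are $a'+m,\ldots,a'+1$ and the lowest degrees are $a,\ldots,a-m+2,\,a-m+1-ek$. In case (B), the highest degrees are all $a+1$ and the lowest degrees are $a,\ldots,a,\,a-2k$. So condition (3) holds, and $\beta=\beta_0+k\delta$.

We prove that the Casoratian of the first $j$ functions in (\ref{list}) is generically regular, by induction on $j$. Assume this for some $j<m$. These $j$ functions involve only $c_0,\ldots,c_{j-1}$. Let $b_1$ be the function $N^{m-j-1}u$ with $c_j$ set to zero, and let $b_2=N^{m-1}\psi'$.

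The enlarged list $N^{m-1}u,\ldots,N^{m-j}u,b_1,b_2$ can be transformed, by an invertible $\C$-linear change, into a list of two kinds of functions. First come $N^{m-1}\psi$ and $N^{m-1}\psi'$. Then come $j$ functions which $N$ maps to $N^{m-1}u,\ldots,N^{m-j}u$. Now $N$ is $f_1(\sigma)$ or $y\sigma f_1(\sigma)$, where $f_1$ is a monic quadratic polynomial and $f_1(\sigma)$ kills the first two functions.

Use row operations to replace $\sigma^{i+2}$ by $\sigma^if_1(\sigma)$ in the Casoratian of the enlarged list. We find that it equals $\Cas(N^{m-1}u,\ldots,N^{m-j}u)$, up to a monomial factor and a rescaling of $y$ by a power of $t$. So it is regular. Lemma \ref{generic} now completes the inductive step. We apply it to $b_1+c_jb_2$ if $j<m-1$, and to the last function of (\ref{list}) if $j=m-1$.

Finally, the span of the $2m$ functions above is free over $\Bbbk[N]/(N^m)$, with basis $\psi,\psi'$. The submodule $U$ is generated by
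$$\psi+\Big(\sum_{i=0}^{m-2}c_iN^i+\frac{P(y^{-e})}{Q(y^{-e})}N^{m-1}\Big)\psi',$$
and it contains only one element whose $\psi$-coordinate is $1$. So $U$ determines the $c_i$ and $P/Q$. These form a family of dimension $(m-1)+(2k+1)$. The construction in Proposition \ref{darboux} is rational in the parameters and determines $U$, so the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2) and (3)}

The upper bounds are given by part (1). By Lemma \ref{charzero} we may assume that $\F=\C$. We may also assume that $B=B(\mu)$ with $\mu$ dominant. Write $\mu=\Lambda-\beta_0-k\delta$ with $k=k(B)$. For any ordering of the $s_j$ to which Proposition \ref{familyone} applies, Lemma \ref{mono} and Theorem \ref{lower} give
\begin{equation}\label{hook}
\cx B\geq\cx B(\Lambda-k\delta)\geq ak.
\end{equation}

Suppose that $l<e$ and the residues are distinct. We can order them so that $s_1+1$ is not one of them, and then $a=l$. Suppose next that $l>e$ and all residues occur. We take for $s_1$ a repeated residue, and then $a=e$. In view of (\ref{core}), this proves (3).

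For (2), assume first that $\beta_0=0$. Then $w(B)=2k$ if $l=2$, and $r(B)=2k$ if $e=2$. Outside the excluded case, either some residue is repeated or $l=2<e$. In both situations we can arrange that $a=2$, and (\ref{hook}) concludes.

Now assume that $\beta_0\neq0$. If $e=2$, then $\beta_0$ is a positive multiple of a simple root, and the dominance of $\mu$ is the inequality in (B). Since $r(B)=m+2k$, the result follows from Proposition \ref{familytwo} and Theorem \ref{lower}.

If $l=2$, write $\beta_0=\sum_iv_i\alpha_i$. Let $I$ be a maximal interval of consecutive residues on which $v_i>0$. It is a proper interval, because $k(\beta_0)=0$. Let $i_1$ and $i_2$ be its ends. By dominance,
$$2\leq v_{i_1}+v_{i_2}=\sum_{i\in I}(2v_i-v_{i-1}-v_{i+1})\leq\sum_{i\in I}(\Lambda,\alpha_i)\leq2.$$
So $I$ is the whole support of $\beta_0$, we have $v_{i_1}=v_{i_2}=1$, and $2v_i-v_{i-1}-v_{i+1}=(\Lambda,\alpha_i)$ on $I$. Thus $\Lambda=\Lambda_a+\Lambda_{a'}$ with $a\leq a'$ in $I$. The $v_i$ increase by steps of one until they reach some height $m$ at $a$. They stay constant up to $a'$, and then decrease by steps of one. The interval $I$ has $a'-a+2m-1\leq e-1$ elements, so we are in case (A). We have $w(B)=(2m-m)+2k=m+2k$, and we conclude as before. \qed

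\section{Further remarks and applications}

\subsection{Consequences}

The Iwahori-Hecke algebra of type $B_n$ with equal parameters has the relation $(T_0-\eta)(T_0+1)=0$. When $e$ is even, it is $\cH_n$ for ${\bf s}=(1,e/2)$. This is never the excluded case of Theorem \ref{main}(2).

\begin{Cor}
Let $\eta$ have even order in a field $\F$. Every block of the Iwahori-Hecke algebra of type $B_n$ with equal parameters $\eta$ has complexity equal to its weight. More generally, outside the excluded case, two derived equivalent blocks of level two have the same weight.
\end{Cor}

\begin{Cor}
Fix $e$ and ${\bf s}$ as in Theorem \ref{main}(3). Then every block satisfies
$$\cx B=\min(e,l)\,k(B)+O(1),$$
and the largest complexity of an $\cH_n$-module is $\min(1,l/e)\,n+O(1)$. The implied constants depend only on $e$ and $l$.
\end{Cor}
\begin{proof}
The first formula follows from Theorem \ref{main}(3) and (\ref{core}). Every block of $\cH_n$ has $k(B)\leq n/e$. The block containing $((n),\emptyset,\ldots,\emptyset)$ has $k(B)\geq\lfloor n/e\rfloor$, since we can remove that many rim $e$-hooks.
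\end{proof}

\subsection{Examples}

\begin{exa}
Take $n=e=4$ and ${\bf s}=(0,1)$. The blocks of this algebra are tabulated in \cite{JL}. The one of weight $2$ has content $\delta$. Listing the charges in the order $(1,0)$, Proposition \ref{familyone} uses the functions $u_1=y^2+c+c'y^{-2}$. They give a surface of critical points, on which $\mathbf{Y}$ has characteristic polynomial $y^4+cy^2+c'$. The complexity of this block is $2$.
\end{exa}

\begin{exa}
Take $e=2$ and ${\bf s}=(0,\ldots,0)$, with $l\geq2$. For $2m\leq l$, the block of content $m\alpha_0+k\delta$ has weight $m(l-m)+lk$ and complexity $m+2k$. When $k=0$, this block is a matrix algebra over the cohomology ring of the Grassmannian of $m$-planes in $\C^l$. That ring is a complete intersection of codimension $m$, which confirms the formula in this case.
\end{exa}

\subsection{What remains open}\label{open}

For $e=l=2$ and $s_1\not\equiv s_2$, all the blocks lie in the orbits of the $B(\Lambda-k\delta)$. We obtain the upper bound $w(B)=2k$, but Proposition \ref{familyone} does not apply, and we have not proved equality.

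When $l\geq3$ and $e\geq3$, Theorem \ref{main}(3) gives the exact complexity only if $w(B^\circ)=0$. For the multicharges which it does not cover, we have only the upper bound of Theorem \ref{main}(1) and the lower bounds of Theorem \ref{lower} and (\ref{hook}). Finally, our arguments concern the growth of $\Ext$ groups, and they neither use nor prove finite generation of cohomology.

\end{document}
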